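\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
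\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{puritythm}{Purity Theorem}

\title{Chromatic purity via permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of the purity theorem of Land--Mathew--Meier--Tamme and Clausen--Mathew--Naumann--Noel: for a ring spectrum $A$ and $n\geq 1$, the spectrum $L_{T(n)}K(A)$ is determined by $L_{T(n-1)\oplus T(n)}A$. Both halves of the theorem are reduced to relations between permutation representations of abelian $p$-groups. The proof needs no trace methods, no excision theorem for pullbacks of rings, no unstable periodic homotopy theory, and no computation of higher $K$-groups. Mitchell's theorem and the $K(1)$-acyclicity of $K(\Z/p^k)$ are obtained along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

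The algebraic $K$-theory of a ring spectrum is most accessible one prime and one chromatic height at a time. Fix a prime $p$, let $T(n)$ be a telescope of height $n$, and put $T(0)=\bbS[\frac1p]$. Several results in low heights suggest that a single height of $K(A)$ sees only a small part of $A$. Waldhausen \cite{Wal} showed that rational $K$-theory inverts those rational equivalences of connective ring spectra which are bijective on $\pi_0$. Mitchell \cite{Mit} showed that $K(\Z)$ is $T(n)$-acyclic for $n\geq2$. Bhatt, Clausen and Mathew \cite{BCM} showed that $K(\Z/p^k)$ is $T(1)$-acyclic. So one asks:
\begin{quote}
Which heights of $A$ are visible in $L_{T(n)}K(A)$?
\end{quote}
The answer has two halves. The first is due to Land, Mathew, Meier and Tamme.

\begin{introthm}[\cite{LMMT}]\label{thmA}
For every ring spectrum $A$, the following maps are $T(n)$-equivalences:
\begin{enumerate}
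\item $K(A)\to K(L_{T(0)\oplus\dots\oplus T(n)}A)$, if $n\geq1$;
\item $K(A)\to K(L_{T(1)\oplus\dots\oplus T(n)}A)$, if $n\geq2$.
\end{enumerate}
\end{introthm}

The second is due to Clausen, Mathew, Naumann and Noel. Here $L^f_m\bbS$ is the localization of the $p$-local sphere at $T(0)\oplus\dots\oplus T(m)$.

\begin{introthm}[\cite{CMNN}]\label{thmB}
If $n\geq2$, then $K(L_{n-2}^f\bbS)$ is $T(n)$-acyclic.
\end{introthm}

Together they give the main result of \cite{LMMT}.

\begin{puritythm}
For every ring spectrum $A$ and every $n\geq1$, the map
\[
K(A)\lto K(L_{T(n-1)\oplus T(n)}A)
\]
is a $T(n)$-equivalence.
\end{puritythm}

We prove all three statements, at all primes and heights, without assuming any result of \cite{LMMT} or \cite{CMNN}.

\subsection*{The method}

Let $R$ be an $\E_\infty$-ring and $G$ an abelian $p$-group with $n$ generators. Suppose that a virtual $G$-set with a non-zero number of fixed points has class zero as a representation over $R$. Then character theory forces $K(R)$ to be $T(n)$-acyclic (Proposition~\ref{criterion}).

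For Theorem~\ref{thmA}, the Snaith splitting reduces the problem to rings with finitely many non-zero homotopy groups. For these, the relations we need come from Artin induction for $C_p^2$ and the congruence
\[
(t^p-1)^{p^{k-1}}\equiv(t-1)^{p^k}\pmod{p^k}.
\]
The congruence says that one object has two filtrations, one by regular representations of $C_p$ and one by trivial representations.

For Theorem~\ref{thmB}, we observe that the relation only has to hold in the $T(1)$-local $K$-theory of the category of representations, however large $n$ is. Theorem~\ref{thmA} at height one then lets us ignore all heights above one in that category. Heights zero and one are handled by two finite equivariant spectra, for the groups $C_p^2$ and $C_p^3$, which do not depend on $n$. There is no induction on the height.

\subsection*{Earlier work}

The proof of Theorem~\ref{thmA} in \cite{LMMT} treats highly connective maps using the Bousfield--Kuhn functor and Bousfield's unstable localization theory. It then descends the Postnikov tower with the excision theorem of \cite{LT}, and concludes with Quillen's computation of $K(\F_p)$ and Mitchell's theorem. The proof of Theorem~\ref{thmB} in \cite{CMNN} is an induction on the height. It uses Theorem~\ref{thmA}, the Dundas--Goodwillie--McCarthy theorem, the topological cyclic homology of group rings, Kuhn's blueshift theorem and a theorem of Hahn. Ben-Moshe \cite{BM} recently gave a second proof of Theorem~\ref{thmB}, from the Lichtenbaum--Quillen theorem of Hahn--Wilson and unpublished work of Burklund--Clausen--Levy. Jin's extension to dualizable categories \cite{Jin} takes purity as an input.

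Here the only facts used about $K$-theory are the formal ones listed in Section~\ref{sec:K}. Beyond classical stable homotopy theory, Theorem~\ref{thmA} uses character theory for abelian groups and May's nilpotence conjecture. Theorem~\ref{thmB} still uses Hahn's theorem and a form of blueshift, but an explicit construction with projective spaces replaces all of the trace theory.

Several ideas are borrowed. The localization and fracture arguments (Lemma~\ref{localization}), the plan of comparing a ring with a Postnikov truncation, and the passage to nonconnective rings by the $S_\bullet$-construction are from \cite{LMMT}. Lemma~\ref{connective} is a special case of results of Bousfield \cite{Bou}, for which we give a direct proof. Proposition~\ref{criterion}(i) is a variant of \cite[Theorem~G]{CMNN}, which is used there to reprove Mitchell's theorem. Proposition~\ref{typetwo} has a $KU$-linear precursor in \cite[Theorem~E]{CMNN}, where to our knowledge the use of projective representations for this purpose originates. The idempotents in Lemma~\ref{smith} are Jeff Smith's \cite[Appendix~C]{Rav}, and applying them to equivariant spectra is an idea of Kuhn and Lloyd \cite{KL}. The steps we believe to be new are Lemma~\ref{twofiltrations} and its application, the reduction to height one in Proposition~\ref{criterion}(ii), and Proposition~\ref{typetwo}.

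\bigskip
\noindent\textsc{Conventions.}
Ring spectra are $\E_1$ unless stated otherwise. We write $D$ for the dual and $\cC^{BG}$ for $\Fun(BG,\cC)$. A map of spaces is a $T(n)$-equivalence if it is an isomorphism on $T(n)$-homology, and a space is $T(n)$-acyclic if its map to a point is one. Such maps are closed under finite products and colimits. In particular, a map with $T(n)$-acyclic fibres is a $T(n)$-equivalence.

\section{Preliminaries}

\subsection{Input from chromatic homotopy theory}

Let $V_0=\bbS$ and $v_0=p$. Inductively, let $V_{i+1}$ be the cofibre of a $v_i$-self map $v_i\colon\Sigma^{d_i}V_i\to V_i$, and take $T(i)=V_i[v_i^{-1}]$. We write $L_n^{p,f}$ for localization at $T(0)\oplus\dots\oplus T(n)$. We use the nilpotence, periodicity and thick subcategory theorems \cite{HS} freely. Recall that finite $p$-local spectra of type $>i$ are $T(i)$-acyclic, and that bounded above spectra are $T(i)$-acyclic for $i\geq1$. We also need the following facts, in which $n\geq1$.

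\begin{itemize}
\item[(C1)] A $K(n)$-acyclic ring spectrum $R$ is $T(n)$-acyclic. Indeed, $T(n)$ is Bousfield equivalent to a telescope $T$ which is a ring spectrum. The ring $T\otimes R$ is $K(i)$-acyclic for $0\leq i\leq\infty$, so it is zero by the nilpotence theorem.
\item[(C2)] If $\pi$ is a $p$-primary torsion abelian group and $i\geq2$, the Eilenberg--MacLane space $K(\pi,i)$ is $T(1)$-acyclic. This combines \cite{AH} with the telescope conjecture at height one \cite{Mah,Mil}.
\item[(C3)] (Characters \cite[Section~6]{HKR}.) Let $E$ be a Lubin--Tate theory of height $n$ and $G$ a finite abelian $p$-group generated by $n$ elements. Then $L_{K(n)}(E\otimes\Sigma^\infty_+BG)$ is a finite sum of copies of $E$. There are a faithfully flat $E^0[\frac1p]$-algebra $C$ and an $E^0$-algebra map $E^0(BG)\to C$ sending the class of each finite $G$-set $S$ to $|S^G|$. The map is the character at a surjection $\Z_p^n\to G$.
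\item[(C4)] (May's conjecture \cite{MNN}.) A rationally trivial $\E_\infty$-ring is $K(n)$-acyclic.
\item[(C5)] (Hahn \cite[Theorem~1.1]{Hahn}; it also follows from \cite[Theorem~D]{BSY}.) A $K(1)$-acyclic $\E_\infty$-ring is $K(n)$-acyclic.
\item[(C6)] (\cite[Theorem~1.3]{BHN}; see also \cite{KL}.) For $H=C_p^r$ and $j\geq0$, there is a compact $p$-local genuine $H$-spectrum $Z$ whose underlying spectrum has type $\geq j+r$ and whose geometric fixed points $\Phi^HZ$ have type $\leq j$.
\end{itemize}
The last two are not used for Theorem~\ref{thmA}.

\begin{lemma}\label{bounded}
Let $M$ be an $L_n^{p,f}$-acyclic spectrum, where $n\geq0$, and let $m\in\Z$. If $\pi_k(V_{n+1}\otimes M)=0$ for all $k\geq m$, then $\pi_kM=0$ for all $k\geq m$.
\end{lemma}

\begin{proof}
Let $i\leq n$ and suppose that $\pi_*(V_{i+1}\otimes M)$ vanishes in degrees $\geq m$. Then $v_i$ acts injectively on $\pi_*(V_i\otimes M)$ in degrees $\geq m$. It also acts locally nilpotently, since $T(i)\otimes M=0$. So these groups vanish, and we conclude by descending induction on $i$.
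\end{proof}

\begin{lemma}\label{connective}
For $n\geq1$ there is an $m\geq1$ such that $\Omega^\infty M$ is $T(n)$-acyclic for every $m$-connective $L_n^{p,f}$-acyclic spectrum $M$.
\end{lemma}

\begin{proof}
Choose $m$ so that $W=\Sigma^mDV_{n+1}$ is the suspension spectrum of a connected pointed space. Any sum $N$ of spectra $\Sigma^iW$ with $i\geq0$ is again such a suspension spectrum, and it is $L_n^{p,f}$-acyclic. The Snaith splitting \cite{Sna}
\[
\Sigma^\infty\Omega^\infty N\simeq\bigoplus_{k\geq1}(N^{\otimes k})_{h\Sigma_k}
\]
shows that $\Omega^\infty N$ is $T(n)$-acyclic.

Starting from $M$, cone off all maps from the $\Sigma^iW$ with $i\geq0$, repeat, and pass to the colimit $M''$. The fibre $M'$ of $M\to M''$ is a sequential colimit of iterated extensions of spectra $N$ as above. Hence $\Omega^\infty M'$ is $T(n)$-acyclic, and $M'$ and $M''$ are $L_n^{p,f}$-acyclic. By construction $\pi_k(V_{n+1}\otimes M'')=0$ for $k\geq m$, so Lemma~\ref{bounded} gives $\pi_kM''=0$ for $k\geq m$. Thus $M\to M''$ is null, and $M$ is a retract of $M'$.
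\end{proof}

For an $\E_\infty$-monoid $M$ in spaces, let $M^\gp$ be its group completion, viewed as a connective spectrum.

\begin{lemma}\label{groupcompletion}
If a map $M\to N$ of $\E_\infty$-monoids is a $T(n)$-equivalence of spaces, then $M^\gp\to N^\gp$ is a $T(n)$-equivalence of spectra.
\end{lemma}

\begin{proof}
We have $M^\gp\simeq\colim_k\Sigma^{-k}\Sigma^\infty B^kM$, and the iterated bar construction $B^kM$ is a colimit of finite powers of $M$.
\end{proof}

\subsection{Formal properties of \textit{K}-theory}\label{sec:K}

We write $K$ for nonconnective $K$-theory of small idempotent complete stable $\infty$-categories, for which we refer to \cite{BGT}. It takes exact sequences to fibre sequences. It is lax symmetric monoidal, so $K(R)$ is an $\E_\infty$-ring if $R$ is, and $K(A)$ is a $K(R)$-module for every $R$-algebra $A$. The $S_\bullet$-construction gives
\begin{equation}\label{eq:S}
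\Sigma\tau_{\geq0}K(\cC)\simeq|(S_\bullet\cC)^\simeq|^\gp\simeq\bigl|((S_\bullet\cC)^\simeq)^\gp\bigr|,
\qquad S_q\cC\simeq\Fun(\Delta^{q-1},\cC).
\end{equation}
Here the monoid structures are given by direct sum, and the second equivalence holds because group completion is a left adjoint. If $A$ is connective, then $\tau_{\geq0}K(A)\simeq(\Proj(A)^\simeq)^\gp$, where $\Proj(A)$ consists of the finitely generated projective modules. For $n\geq1$, the difference between $K$ and $\tau_{\geq0}K$ is $T(n)$-acyclic.

Put $Q_j=\End(DV_{j+1})$, a finite ring spectrum of type $j+1$. We abbreviate $L_{T(i)\oplus\dots\oplus T(n)}A$ to $A_{[i,n]}$.

\begin{lemma}\label{localization}
Let $A$ be a ring spectrum and $j\geq0$.
\begin{enumerate}
\item There is a natural fibre sequence $K(Q_j\otimes A)\to K(A)\to K(L_j^{p,f}A)$.
\item For $0\leq i\leq j+1\leq n$, the following square is cartesian:
\[
\begin{tikzcd}
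K(A_{[i,n]})\ar[r]\ar[d]&K(A_{[j+1,n]})\ar[d]\\
K(L_j^{p,f}A_{[i,n]})\ar[r]&K(L_j^{p,f}A_{[j+1,n]}).
\end{tikzcd}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{bounded}, the finite spectrum $DV_{j+1}$ generates the $L_j^{p,f}$-acyclic spectra. Hence $L_j^{p,f}$ is smashing, and the acyclic $A$-modules are generated by $DV_{j+1}\otimes A$, whose endomorphism ring is $Q_j\otimes A$. By \cite[Theorem~2.1]{Nee}, the sequence
\[
\Perf(Q_j\otimes A)\lto\Perf(A)\lto\Perf(L_j^{p,f}A)
\]
is exact. This proves (i).

For (ii), it now suffices that $Q_j\otimes A_{[i,n]}\to Q_j\otimes A_{[j+1,n]}$ is an equivalence. Both sides are $L_n^{p,f}$-local, both are $T(l)$-acyclic for $l\leq j$, and the map is a $T(l)$-equivalence for $j<l\leq n$.
\end{proof}

\subsection{A vanishing criterion}

Let $\Burn(G)$ be the Burnside ring of a finite group $G$. Counting fixed points gives a ring map $a\mapsto|a^G|$ to $\Z$. For an $\E_\infty$-ring $R$, forming permutation representations gives a map $a\mapsto a_R$ to $K_0(\Perf(R)^{BG})$.

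\begin{prop}\label{criterion}
Let $R$ be an $\E_\infty$-ring, and let $G$ be a finite abelian $p$-group generated by $n\geq1$ elements. Let $a\in\Burn(G)$ satisfy $|a^G|\neq0$. Suppose that
\begin{enumerate}
\item $a_R=0$, or more generally that
\item $a_R$ maps to zero in $\pi_0L_{T(1)}K(\Perf(R)^{BG})$.
\end{enumerate}
Then $K(R)$ is $T(n)$-acyclic.
\end{prop}

\begin{proof}
Let $E$ be as in (C3), and consider the $\E_\infty$-ring $B=L_{K(n)}(E\otimes K(R))$. By (C1) it suffices to show that $B$ is $K(n)$-acyclic. Put $B'=B$ in case (i) and $B'=L_{K(1)}B$ in case (ii). Consider the composite
\[
K(\Perf(R)^{BG})\lto K(R)^{BG}\lto B^{BG}\simeq B\otimes_EE^{BG}\lto B'\otimes_EE^{BG}.
\]
The first map is coassembly, and the equivalence comes from the finiteness in (C3).

The unit $\bbS\to K(R)$ arises by group completion from the functor sending a finite set to the free $R$-module on it. Coassembly therefore sends $a_R$ to the image of the class of $a$ in $\bbS^0(BG)$. So the composite sends $a_R$ to
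\[
1\otimes a\in\pi_0B'\otimes_{E^0}E^0(BG).
\]
This element is zero. In case (i) this is clear. In case (ii) the target of the composite is a finite sum of copies of $B'$, so it is $T(1)$-local, and the composite factors through the $T(1)$-localization.

Applying the character of (C3), we find that the non-zero integer $|a^G|$ vanishes in the $\Q$-algebra $\pi_0B'\otimes_{E^0}C$. This algebra is therefore zero, and faithful flatness gives $\pi_0B'[\frac1p]=0$. In case (i), (C4) finishes the proof. In case (ii), (C4) shows that $B'$, and hence $B$, is $K(1)$-acyclic, and (C5) finishes the proof.
\end{proof}

\section{Proof of the Purity Theorem}

The first two subsections prove Theorem~\ref{thmA}. The last two prove Theorem~\ref{thmB} and the Purity Theorem.

\subsection{The truncated case}

For $r\geq1$, we regard $\Z/p$ as a $\Z/p^r$-set through the quotient map.

\begin{lemma}\label{twofiltrations}
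Let $X$ be an object of a small stable $\infty$-category $\cC$. Suppose that the spectrum $\End(X)$ is bounded above and that $p^k=0$ in $\pi_0\End(X)$, where $k\geq1$. Then for some $r\geq1$ we have
\[
p^k[X]=p^{k-1}[X\otimes(\Z/p)_+]\qquad\text{in }K_0(\cC^{B\Z/p^r}),
\]
where $X$ carries the trivial action.
\end{lemma}

\begin{proof}
We may replace $\cC$ by the stable subcategory generated by $X$. Then every mapping spectrum $M$ in $\cC$ is bounded above and has $p$-primary torsion homotopy groups. We claim that the restriction functor
\[
\colim_r\cC^{B\Z/p^r}\lto\cC^{B\Z}
\]
is fully faithful. On mapping spectra it has the form $\colim_rM^{h\Z/p^r}\to M^{h\Z}$. Since $M$ is bounded above, only finitely many of its homotopy groups contribute to a given degree. The claim thus follows from the isomorphisms
\[
\colim_rH^*(\Z/p^r;\pi)\cong H^*_{\mathrm{cts}}(\Z_p;\pi)\cong H^*(\Z;\pi)
\]
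for a discrete $p$-primary torsion group $\pi$ with continuous $\Z_p$-action. The essential image $\cU$ is then a full stable subcategory of $\Ind(\cC)^{B\Z}$. As $K_0$ commutes with filtered colimits, it suffices to prove the relation in $K_0(\cU)$.

Consider $X\otimes\Z_+=\bigoplus_\Z X$ in $\Ind(\cC)^{B\Z}$, with the translation action. Sending $t$ to translation by one defines a ring map $(\Z/p^k)[t]\to\pi_0\End(X\otimes\Z_+)$. Let $X_f$ be the cofibre of a polynomial $f$. There are cofibre sequences $X_f\to X_{fg}\to X_g$, and
\[
X_{t-1}\simeq X,\qquad X_{t^p-1}\simeq X\otimes(\Z/p)_+.
\]
Both of these objects lie in $\cU$. Raising $(t-1)^p\equiv t^p-1\pmod p$ to the power $p^{k-1}$ gives
\[
f:=(t-1)^{p^k}=(t^p-1)^{p^{k-1}}\qquad\text{in }(\Z/p^k)[t].
\]
So $X_f$ lies in $\cU$, and its class equals both sides of the asserted relation.
\end{proof}

For a $G$-space $Y$, put $\overline Y=\fib(\Sigma^\infty_+Y\to\bbS)$. For $G=C_p^2$, let $X_0$ be the cofibre of the map of finite $G$-spectra
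\[
\overline G\lto\bigoplus_{|H|=p}\overline{G/H}
\]
given by the $p+1$ projections. On homology with coefficients in $\Z[\frac1p,\zeta_p]$, this map identifies both sides with the sum of the non-trivial characters of $G$. Hence the underlying spectrum of $X_0$ is finite and $T(0)$-acyclic. The corresponding virtual $G$-set is
\[
a_0=\sum_{|H|=p}[G/H]-[G]-p,\qquad\text{with}\quad|a_0^G|=-p.
\]

\begin{prop}\label{threerings}
The spectrum $K(\Z/p^k)$ is $T(n)$-acyclic for $n,k\geq1$. The spectra $K(\bbS[\frac1p])$ and $K(\tau_{\leq m}\bbS)$ are $T(n)$-acyclic for $n\geq2$ and $m\geq0$.
\end{prop}

\begin{proof}
In each case we apply Proposition~\ref{criterion}(i). Let $b_k=p^k-p^{k-1}[\Z/p]\in\Burn(\Z/p^r)$, which has $p^k$ fixed points.

For $R=\Z/p^k$, Lemma~\ref{twofiltrations} applied to $R\in\Perf(R)$ says that $(b_k)_R=0$ for some $r$. For $R=\bbS[\frac1p]$, we have $R\otimes X_0=0$ and hence $(a_0)_R=0$.

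For $R=\tau_{\leq m}\bbS$, take $X=R\otimes X_0$ in $\Perf(R)^{BC_p^2}$. The spectrum $R\otimes DX_0\otimes X_0$ has finitely many non-zero homotopy groups, all finite $p$-groups. Its homotopy fixed points $\End(X)$ are therefore bounded above, with $\pi_0$ a finite $p$-group. By Lemma~\ref{twofiltrations}, the element $a_0\times b_k\in\Burn(C_p^2\times\Z/p^r)$ vanishes over $R$ for some $k$ and $r$. Pull it back along
\[
(\Z/p^r)^2\lto C_p^2\times\Z/p^r,\qquad(x,y)\longmapsto((x\bmod p,\ y\bmod p),x).
\]
This map surjects onto each of the two factors, so the pullback has $-p\cdot p^k\neq0$ fixed points.
\end{proof}

\subsection{The acyclic case}

\begin{thm}\label{acyclic}
Let $n\geq1$. If $A$ is an $L_n^{p,f}$-acyclic ring spectrum, then $K(A)$ is $T(n)$-acyclic.
\end{thm}

\begin{proof}
Note first that the covers $\tau_{\geq l}M$ of an $L_n^{p,f}$-acyclic spectrum $M$ are again $L_n^{p,f}$-acyclic. Indeed, their homotopy groups are $p$-primary torsion, and they differ from $M$ by bounded above spectra.

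Suppose that $A$ is connective. Take $m$ as in Lemma~\ref{connective} and consider
\[
\Proj(A)^\simeq\lto\Proj(\tau_{\leq m}A)^\simeq\lto\Proj(\pi_0A)^\simeq.
\]
Both maps are equivalences on fundamental groupoids. The fibre $F$ of the first map at a module $P$ is connected, with $\Omega F\simeq\Omega^\infty\tau_{>m}\End(P)$ as a space. By Lemma~\ref{connective}, $\Omega F$ is $T(n)$-acyclic, and hence so is its bar construction $F$. By Lemma~\ref{groupcompletion}, $K(A)\to K(\tau_{\leq m}A)$ is a $T(n)$-equivalence. Its target is a module over $K(\tau_{\leq m}\bbS)$, so Proposition~\ref{threerings} settles the case $n\geq2$.

The fibres of the second map are simply connected and have finitely many non-zero homotopy groups, all $p$-primary torsion. They are $T(1)$-acyclic by (C2). So for $n=1$, the map $K(A)\to K(\pi_0A)$ is a $T(1)$-equivalence. Since $A[\frac1p]=0$, its target is a module over some $K(\Z/p^k)$, and Proposition~\ref{threerings} applies again.

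Now let $A$ be arbitrary, and let $\cC=S_q\Perf(A)$. All mapping spectra in $\cC$ are $L_n^{p,f}$-acyclic. For $X\in\cC$, the retracts of finite sums of copies of $X$ form an additive subcategory equivalent to $\Proj(\tau_{\geq0}\End(X))$, and $\cC$ is the filtered union of these subcategories. By the connective case, $(\cC^\simeq)^\gp$ is $T(n)$-acyclic. This holds for every $q$, so \eqref{eq:S} shows that $K(A)$ is $T(n)$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The ring $Q_n\otimes A$ is $L_n^{p,f}$-acyclic, so (i) follows from Theorem~\ref{acyclic} and Lemma~\ref{localization}(i). For (ii), take $i=j=0$ in Lemma~\ref{localization}(ii). The bottom row consists of $K(\bbS[\frac1p])$-modules, which are $T(n)$-acyclic by Proposition~\ref{threerings}. Hence $K(A_{[0,n]})\to K(A_{[1,n]})$ is a $T(n)$-equivalence, and (ii) follows from (i).
\end{proof}

\subsection{An equivariant complex}

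From now on $G$ is an elementary abelian $p$-group, $G$-spectra are genuine and $p$-local, and $KU$ is localized at $p$. For a compact $G$-spectrum $X$, let $\chi_G(X)$ be the Euler characteristic of $H_*(\Phi^GX;\Q)$. It is additive in cofibre sequences and multiplicative. It is unchanged by duality and by inflation along surjections.

The $C_p^2$-spectrum $X_0$ has underlying type $\geq1$, and $\chi_{C_p^2}(X_0)=-p$. We need an analogue one height up.

\begin{prop}\label{typetwo}
For $G=C_p^3$, there is a compact $G$-spectrum $X_1$ with $\chi_G(X_1)\neq0$ whose underlying spectrum has type $\geq2$.
\end{prop}

The following lemma shows that it is enough to make the $KU$-homology small.

\begin{lemma}\label{smith}
Let $Z$ be a compact $G$-spectrum. Suppose that the underlying $KU$-module of $KU\otimes Z$ is the fibre of a map $KU^{\oplus a}\to KU^{\oplus b}$, where $a+b<\chi_G(Z)$. Then some retract $X$ of a tensor power of $Z$ has $\chi_G(X)\neq0$ and underlying type $\geq2$.
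\end{lemma}

\begin{proof}
Put $d=\chi_G(Z)$. Let $\lambda$ be the partition with the $d$ rows $\lambda_i=(p-1)(d+1-i)$, and let $N$ be its size. The box in row $i$ and column $(p-1)(c-1)+u$, where $1\leq u\leq p-1$, has hook length $p(d+2-i-c)-u$. This is prime to $p$. So the Young symmetrizer of $\lambda$, divided by the product of the hook lengths, is an idempotent $e\in\Z_{(p)}[\Sigma_N]$. Let $X=eZ^{\otimes N}$.

A permutation with $c$ cycles has supertrace $d^c$ on $H_*(\Phi^GZ;\Q)^{\otimes N}$, which is also its trace on $(\Q^d)^{\otimes N}$. Hence $\chi_G(X)=\dim e(\Q^d)^{\otimes N}$. This is positive because $\lambda$ has $d$ rows.

Let $V$ be a free graded $\Z_{(p)}$-module with $a$ generators in degree $0$ and $b$ in degree $-1$. Since $\lambda_{a+1}=(p-1)(d-a)>b$, the Schur functor of $\lambda$ kills the super vector space $V\otimes\Q$ \cite[Corollaire~1.9]{Del}. As $V^{\otimes N}$ is torsion free, $e$ acts on it by zero.

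The cofibre sequence $\Sigma^{-1}KU^{\oplus b}\to KU\otimes Z\to KU^{\oplus a}$ induces a finite $\Sigma_N$-equivariant filtration of $KU\otimes Z^{\otimes N}$. Its associated graded has homotopy groups $KU_*\otimes V^{\otimes N}$. Thus the idempotent $e$ acts nilpotently, and so by zero, on $KU_*(Z^{\otimes N})$. The underlying spectrum of $X$ is therefore $KU$-acyclic, so it has type $\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{typetwo}]
Write $k(-)=KU^0(-)/p$. We apply this only to underlying finite spectra with even cells, on which it is compatible with tensor products and duals.

\emph{Step 1: two $G$-spectra with matching $K$-theory.}
Write $G=\F_p\times\F_p^2$. Choose complex $p\times p$ matrices $\sigma,\tau$ with $\sigma^p=\tau^p=1$ and $\tau\sigma=\zeta_p\sigma\tau$. For $0\neq y\in\F_p^2$, the assignment
\[
(g_0,g)\longmapsto\sigma^{g_0}\tau^{y\cdot g}
\]
is a projective representation of $G$ with cocycle $\zeta_p^{(y\cdot g)g_0'}$. Let $\bbP_y$ be $\C\bbP^{p-1}$ with the resulting $G$-action, and let $L_y$ be its tautological line bundle. There are no $G$-fixed points, since $\sigma$ and $\tau$ have no common eigenvector.

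Put $\bbP=\bbP_{(1,0)}\times\bbP_{(0,1)}$. For $v\in\F_p^2$, let $L^v=L_{(1,0)}^{v_1}\boxtimes L_{(0,1)}^{v_2}$, formed with any integer lifts of $v_1$ and $v_2$. The cocycle is additive in $y$, so it cancels on
\[
\ell_y=L^y\boxtimes L_y^{-1}.
\]
Thus $\ell_y$ is a $G$-equivariant line bundle on $\bbP\times\bbP_y$.

Let $I$ contain one non-zero vector from each of the $p+1$ lines in $\F_p^2$. Put
\[
U=\overline{\bbP},\qquad U'=\bigoplus_{y\in I}\overline{\bbP_y},\qquad\text{so that}\quad\chi_G(U)=-1,\quad\chi_G(U')=-(p+1).
\]
We have $k(\bbP_y)=\F_p[L_y]/(L_y-1)^p=\F_p[L_y]/(L_y^p-1)$, and passing from a space $Y$ to $\overline Y$ divides out the constants. So $k(U)$ has the basis $L^v$ with $v\neq0$, and $k(U')$ has the basis $L_y^j$ with $y\in I$ and $j\in\F_p^\times$. Both have dimension $p^2-1$.

For an integer $s$, the sum of the bundles $\ell_y^{js}$, over $y\in I$ and $1\leq j\leq p-1$, gives the class
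\[
\xi_s=\sum_{y,j}L^{jsy}\otimes L_y^{-js}\in k(U)\otimes k(U').
\]
Put $\epsilon(s)=0$ if $p$ divides $s$, and $\epsilon(s)=1$ otherwise. Then $\xi_s=\epsilon(s)\xi_1$. The class $\xi_1$ matches the two bases bijectively, so it defines an isomorphism $\xi\colon k(DU')\to k(U)$.

\emph{Step 2: approximating $\xi$ by an equivariant map.}
Let $G$ act on $\C[t_0,t_1,t_2]$ by scaling the variables through its three coordinate characters. Let $P_N$ be the projective space of the polynomials of degree $\leq N$, with tautological line bundle $\gamma$, and put $r_N=\binom{N+3}{3}$. Then $k(P_N)$ has the basis $\gamma^s$ with $0\leq s<r_N$. The fixed point set of $P_N$ is the disjoint union of the projective spaces of the isotypic components, so its Euler characteristic is $r_N$.

Every complex representation of $G$ embeds in the polynomial ring. We can therefore fix $M$ so that each $\ell_y^j$, for $y\in I$ and $1\leq j\leq p-1$, is pulled back from $\gamma$ along a $G$-map $\bbP\times\bbP_y\to P_M$. Multiplication of polynomials then gives $G$-maps
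\[
P_N\times\bbP\times\bbP_y\lto P_N\times P_M\lto P_{N+M}
\]
which pull $\gamma$ back to $\gamma\boxtimes\ell_y^j$.

Write $F=\Sigma^\infty_+P_N$ and $F'=\Sigma^\infty_+P_{N+M}$. Summing these maps over $y$ and $j$ and restricting gives a map $F\otimes U\otimes U'\to F'$. Its adjoint
\[
\mu\colon F\otimes U\lto F'\otimes DU'
\qquad\text{satisfies}\qquad
\mu^*(\gamma^s\otimes w)=\epsilon(s)\,\gamma^s\otimes\xi(w).
\]
So $\mu^*$ misses about a fraction $1/p$ of $k(F\otimes U)$. A second copy of $F$ reduces this to $1/p^2$. For $i=1,2$, let
\[
\mu_i\colon F\otimes F\otimes U\lto F'\otimes F'\otimes DU'
\]
be given by $\mu$ on $U$ and the $i$th copy of $F$, and by the inclusion $F\to F'$ on the other copy. Define
\[
f=\begin{pmatrix}\mu_1&\mu_2\\ \mu_2&\mu_1+\mu_2\end{pmatrix}
\colon(F\otimes F\otimes U)^{\oplus2}\lto(F'\otimes F'\otimes DU')^{\oplus2},
\qquad Z=\fib(f).
\]

\emph{Step 3: counting.}
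Put $r=r_N$ and $r'=r_{N+M}$. Let $a$ and $b$ be the dimensions of the cokernel and the kernel of $f^*$ on $k(-)$. On pairs of classes of the form $\gamma^{s_1}\otimes\gamma^{s_2}\otimes w$, the map $f^*$ acts by
\[
\begin{pmatrix}\epsilon(s_1)&\epsilon(s_2)\\ \epsilon(s_2)&\epsilon(s_1)+\epsilon(s_2)\end{pmatrix}\otimes\xi.
\]
The matrix has determinant $\pm1$ unless $p$ divides both $s_1$ and $s_2$. Hence
\[
a\leq2(p^2-1)\lceil r/p\rceil^2,\qquad b=a+2(p^2-1)(r'^2-r^2).
\]
On the other hand,
\[
\chi_G(Z)=2(p+1)r'^2-2r^2\geq2pr^2\geq4r^2.
\]
As $N\to\infty$ we have $r'/r\to1$, so $\limsup\,(a+b)/r^2\leq4(1-p^{-2})<4$. Thus $a+b<\chi_G(Z)$ for large $N$.

Finally, the underlying map of $KU\otimes f$ is a matrix over the local ring $\Z_{(p)}$, whose reduction modulo $p$ is dual to $f^*$. Splitting off a maximal invertible block exhibits $KU\otimes Z$ as the fibre of a map $KU^{\oplus a}\to KU^{\oplus b}$. Lemma~\ref{smith} now provides $X_1$.
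\end{proof}

\subsection{The general case}

Since $X_1$ was obtained as a retract, we need to know that it still has a class in the Burnside ring.

\begin{lemma}\label{burnside}
Let $X$ be a compact $G$-spectrum and $R$ a $p$-local $\E_\infty$-ring. Then $[R\otimes X]=a_R$ in $K_0(\Perf(R)^{BG})$ for some $a\in\Burn(G)$ with $|a^G|=\chi_G(X)$.
\end{lemma}

\begin{proof}
It suffices to show that the orbits generate $K_0$ of the category of compact $G$-spectra. List the subgroups $H_1,H_2,\dots$ by non-decreasing order, and let $\cT_i$ be the thick subcategory generated by $G/H_1,\dots,G/H_i$. The quotient $\cT_i/\cT_{i-1}$ is generated by $G/H_i$. The endomorphism ring of this object in the quotient is $\Phi^{H_i}\Sigma^\infty_+(G/H_i)\simeq\bbS_{(p)}[G/H_i]$. This ring is connective and its $\pi_0$ is local, so its $K_0$ is generated by the free module. Now use induction and the exact sequences
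\[
K_0(\cT_{i-1})\lto K_0(\cT_i)\lto K_0(\bbS_{(p)}[G/H_i]).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $R=L_{n-2}^f\bbS$ and $G=C_p^n$. Put
\[
X=\bigotimes_{\alpha\colon G\twoheadrightarrow C_p^2}\alpha^*X_0\ \otimes\bigotimes_{\alpha\colon G\twoheadrightarrow C_p^3}\alpha^*X_1,
\]
where $\alpha$ runs over all surjections and $\alpha^*$ is inflation. Then $\chi_G(X)\neq0$. Let $\underline R=F(EG_+,R)$ be the Borel $G$-spectrum of $R$. Since $X$ is dualizable, the endomorphism ring of $R\otimes X$ in $\Perf(R)^{BG}$ is
\[
A=(R\otimes DX\otimes X)^{hG}\simeq(\underline R\otimes DX\otimes X)^G.
\]

We claim that $A$ is $T(j)$-acyclic for $j=0,1$. Fixed points and geometric fixed points commute with tensoring by $T(j)$, and the latter are symmetric monoidal and jointly conservative. So it suffices to show, for each subgroup $H$, that $\Phi^HX$ or $\Phi^H\underline R$ is $T(j)$-acyclic. Let $r$ be the rank of $H$.
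\begin{itemize}
\item Suppose that $n-r\geq j+2$. Then some surjection $\alpha\colon G\to C_p^{j+2}$ kills $H$. The tensor factor $\Phi^H\alpha^*X_j$ of $\Phi^HX$ is the underlying spectrum of $X_j$, which is $T(j)$-acyclic.
\item Otherwise $j+r\geq n-1$. Take an $H$-spectrum $Z$ as in (C6). The $H$-spectrum $\underline R\otimes Z$ is Borel and its underlying spectrum is zero, so it vanishes. Hence $\Phi^H\underline R\otimes\Phi^HZ=0$. As $\Phi^HZ$ has type $\leq j$, the thick subcategory theorem gives $\Phi^H\underline R\otimes V_j=0$. So $\Phi^H\underline R$ is $T(j)$-acyclic.
\end{itemize}
This proves the claim.

By Theorem~\ref{acyclic} at height one, $K(A)$ is $T(1)$-acyclic. The thick subcategory of $\Perf(R)^{BG}$ generated by $R\otimes X$ is $\Perf(A)$, so the class $[R\otimes X]$ vanishes in $\pi_0L_{T(1)}K(\Perf(R)^{BG})$. By Lemma~\ref{burnside} and Proposition~\ref{criterion}(ii), $K(R)$ is $T(n)$-acyclic.
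\end{proof}

\begin{proof}[Proof of the Purity Theorem]
For $n=1$ this is Theorem~\ref{thmA}(i). For $n\geq2$, Theorem~\ref{thmA}(ii) reduces us to the map $K(A_{[1,n]})\to K(A_{[n-1,n]})$. Apply Lemma~\ref{localization}(ii) with $i=1$ and $j=n-2$. Both $A_{[1,n]}$ and $A_{[n-1,n]}$ are $p$-local, so the bottom row of the square consists of $K(L_{n-2}^f\bbS)$-modules. These are $T(n)$-acyclic by Theorem~\ref{thmB}, and so the top map is a $T(n)$-equivalence.
\end{proof}

\section{Consequences}

Proposition~\ref{threerings} contains the vanishing theorem of \cite{BCM} and, for $m=0$, Mitchell's theorem. Many applications of purity are given in \cite[Section~4]{LMMT}. One of them is the upper bound for redshift, which now has a proof without trace methods.

\begin{cor}[\cite{CMNN,LMMT}]
Let $n\geq0$. If $R$ is a $T(n)$-acyclic $\E_\infty$-ring, then $K(R)$ is $T(n+1)$-acyclic.
\end{cor}

\begin{proof}
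By \cite[Theorem~1.1]{Hahn} and (C1), $R$ is also $T(n+1)$-acyclic. Apply the Purity Theorem at height $n+1$.
\end{proof}

The complex $X_1$ also gives an induction theorem. Its analogue for complex $K$-theory is part of \cite[Theorem~E]{CMNN}.

\begin{cor}
Let $R$ be an $\E_\infty$-algebra over $L_1^f\bbS$, and let $G=C_p^3$. In $K_0(\Perf(R)^{BG})$, a non-zero multiple of the unit is an integral combination of the classes $[R\otimes(G/H)_+]$ with $H\neq G$.
\end{cor}

\begin{proof}
We have $R\otimes X_1=0$. By Lemma~\ref{burnside}, there is an $a\in\Burn(G)$ with $a_R=0$ in which the orbit $G/G$ has the non-zero coefficient $\chi_G(X_1)$.
\end{proof}

\end{document}
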